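\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\left\langle #1\,,\,#2\right\rangle}
\newcommand{\bz}{\mathbb Z}
\newcommand{\ON}{\mathcal O_N}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\Hs}{\mathcal H}

\begin{document}

\title[Monic and Markov representations]{A short classification of monic and Markov representations of the Cuntz algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Dutkay and Jorgensen, of the monic representations of the Cuntz algebra $\ON$, and in particular of those defined by Markov measures. An intertwiner between two Markov representations attains its norm at one of $N$ explicit vectors. Comparing two rows of the transition matrices then shows at once that these representations are irreducible and that different matrices give disjoint representations. The mutual singularity of the measures follows. No dilation theory, Perron--Frobenius theory or ergodic theorem is used.
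\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A representation of the Cuntz algebra $\ON$ \cite{Cun77} splits a Hilbert space into $N$ orthogonal copies of itself. Repeating the splitting produces commuting projections indexed by finite words, and so links the representation to measures on the space of infinite words. Glimm's theorem \cite{Gli61} rules out a Borel parametrization of all the irreducible representations, and one therefore looks for families in which equivalence can be decided.

Dutkay and Jorgensen \cite{DJ14a} treated the \emph{monic} representations, in which the commuting projections have a cyclic vector. Their main result has a general part and a concrete part. The general part \cite[Theorems 2.7, 2.9, 2.12, 2.13]{DJ14a} identifies the monic representations with systems of weighted composition operators, and decides equivalence, irreducibility and, for nonnegative weights, disjointness. The concrete part \cite[Theorems 3.6, 3.9]{DJ14a} says that the representation defined by a Markov measure with positive transition matrix is irreducible, and that different matrices give disjoint representations and mutually singular measures. We prove both parts in full. The statements are theirs, and our contribution is the shorter proof.

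Several routes to the concrete part are known. The original one uses the commutant lifting theorem of \cite{BJKW00} to reduce to a matrix equation. It then reaches singularity through a Lebesgue decomposition along shift-invariant sets, a step which is kept in the extensions to higher-rank graphs \cite{FGJKP18,FGG21}. A second route starts with the measures. Their singularity is classical, by the ergodic theorem \cite{Pet89} or by Hellinger integrals and likelihood ratios \cite{Kak48,LM75}. Irreducibility then takes a separate proof of ergodicity and a computation of the commutant; see \cite{DJ14b}, where non-stationary chains are treated. A third route shows that a minimal $S_i^*$-invariant subspace determines the representation \cite{DKS01,BW23}, and a short approximation and compactness proof of this is given in \cite{BE26}.

Our argument is a single finite computation. In the bases of normalized cylinder functions, an intertwiner between Markov representations is diagonal, with at most $N$ different entries. So it attains its norm, and after scaling it sends one basis vector to the corresponding basis vector. This forces a row of one transition matrix to dominate the same row of the other, and two such probability vectors are equal. For singularity, we write down an intertwiner by means of the geometric mean of the two measures, and no decomposition is needed. For the general part, we view the $N$ isometries as one unitary, which turns the characterization into a chain of equivalences.

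The paper is organized as follows. Section 2 contains the general part (Theorems \ref{thmonic}, \ref{thclass} and \ref{thsing}). Section 3 contains the concrete part (Theorem \ref{thmarkov}). Its proof needs from section 2 only the identity \eqref{eqint} and, for singularity, the first paragraph of the proof of Theorem \ref{thsing}. In section 4 we recover the embedding of the nonnegative monic representations in a universal one. We do not revisit the results of \cite{DJ14a} on atomic representations or on the commutant of the universal representation.

\section{Cylinder sets and monic representations}

Diagonalizing the commuting projections in order to describe a representation of $\ON$ goes back at least to \cite[Chapter 1]{BJO04}. In the monic case, all that is needed is the standard fact that an operator commuting with multiplications is a multiplication. We prove it in Lemma \ref{lemdiag}. Inner products are linear in the second variable.

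\begin{definition}
Let $N\geq2$ and $\bz_N=\{0,\dots,N-1\}$. A \emph{representation of $\ON$} is a family of operators $(S_i)_{i\in\bz_N}$ on a Hilbert space with
\[
S_i^*S_j=\delta_{ij}1,\qquad \sum_iS_iS_i^*=1 .
\]
For a finite word $I=i_1\dots i_n$ put $S_I=S_{i_1}\cdots S_{i_n}$. The representation is \emph{monic} if, for some vector $\varphi$, the vectors $S_IS_I^*\varphi$ span a dense subspace.

An \emph{intertwiner} from $(S_i)$ to $(S_i')$ is a bounded operator $W$ with $WS_i=S_i'W$ for all $i$. Equivalently,
\begin{equation}\label{eqint}
S_i'^*WS_j=\delta_{ij}W\qquad(i,j\in\bz_N).
\end{equation}
(To return from \eqref{eqint}, multiply on the left by $S_i'$ and sum over $i$.) Multiplying \eqref{eqint} on the right by $S_j^*$ and summing over $j$ gives $S_i'^*W=WS_i^*$, so $W$ intertwines the whole algebra. Two representations are \emph{disjoint} if $0$ is their only intertwiner. A representation is \emph{irreducible} if its self-intertwiners are scalars.
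\end{definition}

\begin{definition}
Let $\K=\bz_N^{\mathbb N}$, with the maps $\sigma(x_1x_2\dots)=x_2x_3\dots$ and $\sigma_i(x)=ix$. The \emph{cylinder} $\C(I)$ is the set of infinite words beginning with $I$. We write $\chi_I$ for its indicator function and $M_I$ for multiplication by $\chi_I$. The empty word is allowed.

All measures are finite positive Borel measures on $\K$. Finite disjoint unions of cylinders form an algebra generating the Borel sets. Hence equalities and inequalities between measures can be checked on cylinders, and the \emph{step functions}, that is, the linear combinations of the $\chi_I$, are dense in every $L^2(\mu)$.
\end{definition}

\begin{definition}
A \emph{monic system} $(\mu,(f_i))$ consists of a measure $\mu$ and functions $f_i\in L^2(\mu)$ such that, for all $i\in\bz_N$,
\[
d(\mu\circ\sigma_i^{-1})=|f_i|^2\,d\mu,\qquad f_i\neq0\quad\mu\text{-a.e. on }\C(i).
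\]
Note that $f_i=0$ a.e.\ outside $\C(i)$. The system is \emph{nonnegative} if all $f_i\geq0$. Its associated operators on $L^2(\mu)$ are
\begin{equation}\label{eqS}
S_if=f_i\,(f\circ\sigma).
\end{equation}
\end{definition}

\begin{lemma}\label{lemdiag}
Call a bounded operator $W:L^2(\mu)\to L^2(\nu)$ \emph{diagonal} if $WM_I=M_IW$ for all $I$. The diagonal operators are the maps $f\mapsto hf$, where $|h|^2d\nu\leq c\,d\mu$ for some constant $c$. Such a map is unitary if and only if $|h|^2d\nu=d\mu$ and $h\neq0$ $\nu$-a.e.
\end{lemma}

\begin{proof}
Every such $h$ defines a diagonal operator. If $W$ is diagonal and $h=W1$, then $W\chi_I=h\chi_I$. Taking norms gives $|h|^2d\nu\leq\|W\|^2d\mu$, and $Wf=hf$ follows by density. The map is isometric exactly when $|h|^2d\nu=d\mu$. Its range then consists of all $g\in L^2(\nu)$ that vanish where $h$ does, since such a $g$ is the image of $g/h$ (with $0/0=0$).
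\end{proof}

\begin{theorem}\label{thmonic}
The operators associated to a monic system form a monic representation of $\ON$, in which
\begin{equation}\label{eqdiag}
S_IS_I^*=M_I\quad\text{for all finite words }I.
\end{equation}
Every monic representation is unitarily equivalent to one of this form.
\end{theorem}

\begin{proof}
A representation on $L^2(\mu)$ satisfying \eqref{eqdiag} is monic, with $\varphi=1$. Conversely, take a monic representation with vector $\varphi$. The projections $S_IS_I^*$ add and multiply like the functions $\chi_I$. Thus $\mu(\C(I))=\|S_I^*\varphi\|^2$ defines a measure, and $\chi_I\mapsto S_IS_I^*\varphi$ extends to a unitary which carries $M_I$ to $S_IS_I^*$. So it suffices to show that the representations on $L^2(\mu)$ satisfying \eqref{eqdiag} are exactly the families \eqref{eqS}.

Put $\tilde\mu=\sum_i\mu\circ\sigma_i^{-1}$. As $\sigma_i$ identifies $(\K,\mu)$ with $(\C(i),\tilde\mu)$, the operators $J_if=\chi_i(f\circ\sigma)$ are isometries from $L^2(\mu)$ onto $N$ orthogonal subspaces with sum $L^2(\tilde\mu)$, and $J_iM_IJ_i^*=M_{iI}$. The representations on $L^2(\mu)$ are therefore exactly the families
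\[
S_i=UJ_i,\qquad U:L^2(\tilde\mu)\to L^2(\mu)\ \text{unitary}.
\]
By induction on length, \eqref{eqdiag} is equivalent to $S_iM_IS_i^*=M_{iI}$ for all $i$ and $I$. Since $S_iM_IS_i^*=UM_{iI}U^*$, this says that $U$ is diagonal. By Lemma \ref{lemdiag}, the diagonal unitaries are the multiplications by functions $F$ with $|F|^2d\mu=d\tilde\mu$ and $F\neq0$ $\mu$-a.e. Written in terms of the pieces $f_i=\chi_iF$, these conditions are the definition of a monic system, and $S_i=UJ_i$ is \eqref{eqS}.
\end{proof}

\begin{theorem}\label{thclass}
Let $(\mu,(f_i))$ and $(\mu',(f_i'))$ be monic systems. The intertwiners from $L^2(\mu')$ to $L^2(\mu)$ are the maps $f\mapsto hf$, where $|h|^2d\mu\leq c\,d\mu'$ for some $c$ and
\begin{equation}\label{eqcob}
hf_i'=(h\circ\sigma)f_i\quad\mu\text{-a.e.}\qquad(i\in\bz_N).
\end{equation}
In particular:
\begin{enumerate}
\item[(i)] The representations are equivalent if and only if $\mu$ and $\mu'$ are equivalent and there is an $h$ with $d\mu'/d\mu=|h|^2$ and $f_i'=\frac{h\circ\sigma}{h}f_i$ for all $i$.
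\item[(ii)] The commutant of the representation on $L^2(\mu)$ consists of the multiplications by $h\in L^\infty(\mu)$ with $h\circ\sigma=h$ a.e. The representation is irreducible if and only if $\sigma$ is ergodic for $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eqdiag} an intertwiner is diagonal, so it has the form $Wf=hf$. For a diagonal $W$, the functions $WS_i'f$ and $S_iWf$ are the two sides of \eqref{eqcob} multiplied by $f\circ\sigma$. This proves the first assertion. The last sentence of Lemma \ref{lemdiag} gives (i), and $\sum_if_i\neq0$ a.e.\ gives the commutant in (ii).

The projections in the commutant thus correspond to sets $A$ with $\sigma^{-1}A=A$ up to a null set. Preimages of null sets under $\sigma$ are null, because $\mu\ll\tilde\mu$ and $\tilde\mu\circ\sigma^{-1}=N\mu$. So $A$ can be replaced by the strictly invariant set $\limsup_n\sigma^{-n}A$, which completes (ii).
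\end{proof}

For disjointness we use Hellinger's geometric mean of two measures, which is also the tool of \cite{Kak48}:
\[
\sqrt{d\mu\,d\mu'}=\Big(\frac{d\mu}{d\rho}\,\frac{d\mu'}{d\rho}\Big)^{1/2}d\rho,\qquad \mu,\mu'\ll\rho .
\]
This measure does not depend on $\rho$, and it vanishes exactly when $\mu\perp\mu'$. Using $\rho\circ\sigma_i^{-1}$ to dominate the transported measures, we get
\begin{equation}\label{eqtrans}
\int(\phi\circ\sigma)\sqrt{d(\mu\circ\sigma_i^{-1})\,d(\mu'\circ\sigma_i^{-1})}=\int\phi\,\sqrt{d\mu\,d\mu'}
\end{equation}
for every integrable $\phi$.

\begin{theorem}\label{thsing}
The representations of two nonnegative monic systems $(\mu,(f_i))$ and $(\mu',(f_i'))$ are disjoint if and only if $\mu\perp\mu'$.
\end{theorem}

\begin{proof}
By the Schwarz inequality, the formula
\[
\ip{g}{Wf}=\int\bar gf\,\sqrt{d\mu\,d\mu'}
\]
defines a contraction $W:L^2(\mu)\to L^2(\mu')$. For $i\neq j$ we have $\ip{S_i'g}{WS_jf}=0$, as the supports are disjoint. Since $f_i,f_i'\geq0$, \eqref{eqtrans} gives
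\[
\ip{S_i'g}{WS_if}=\int\big((\bar gf)\circ\sigma\big)\sqrt{(f_i^2\,d\mu)(f_i'^2\,d\mu')}=\ip{g}{Wf}.
\]
So $W$ satisfies \eqref{eqint}. If the representations are disjoint, then $\int\sqrt{d\mu\,d\mu'}=\ip{1}{W1}=0$, and $\mu\perp\mu'$.

Conversely, let $\mu\perp\mu'$. For $h$ as in Theorem \ref{thclass}, the measure $|h|^2d\mu$ is absolutely continuous with respect to both $\mu$ and $\mu'$, so it is zero.
\end{proof}

\section{Representations from Markov measures}

For a Markov measure, the isometries simply prefix a letter to the normalized cylinder functions. This is what makes the problem finite. The initial distribution is stationary in \cite{DJ14a}, but we shall not need that assumption.

\begin{definition}\label{defmarkov}
Let $T$ be an $N\times N$ matrix with strictly positive entries and row sums $1$, and let $\lambda_i>0$ for $i\in\bz_N$. The \emph{Markov measure} of $(T,\lambda)$ and its weights are
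\[
\mu(\C(i_1\dots i_n))=\lambda_{i_1}T_{i_1i_2}\cdots T_{i_{n-1}i_n},\qquad
f_j(x)=\delta_{j,x_1}\sqrt{\frac{\lambda_{x_2}}{\lambda_jT_{jx_2}}}.
\]
For a nonempty word $I$, the function $f_j^2$ has the constant value $\mu(\C(I))/\mu(\C(jI))$ on $\C(jI)$. Hence $(\mu,(f_j))$ is a nonnegative monic system, and the unit vectors $u_I=\chi_I/\sqrt{\mu(\C(I))}$ satisfy
\begin{equation}\label{equ}
S_ju_I=u_{jI},\qquad u_i=\sum_j\sqrt{T_{ij}}\,u_{ij}.
\end{equation}
The $u_I$ with $I$ of length $n$ are orthonormal, and their span contains every given step function once $n$ is large. (The Cuntz relations can also be read off directly from this and \eqref{equ}.)
\end{definition}

\begin{theorem}\label{thmarkov}
Let $\mu$ and $\mu'$ be the Markov measures of $(T,\lambda)$ and $(T',\lambda')$. The associated representations of $\ON$ are irreducible. If $T\neq T'$, then they are disjoint and $\mu\perp\mu'$.
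\end{theorem}

\begin{proof}
Let $W:L^2(\mu)\to L^2(\mu')$ be a nonzero intertwiner, and put $a_j=\ip{u_j'}{Wu_j}$. For words $I$ and $J=j_1\dots j_n$ of the same length,
\begin{equation}\label{eqmatrix}
\ip{u_I'}{Wu_J}=\delta_{IJ}\,a_{j_n}.
\end{equation}
Indeed, \eqref{equ} and \eqref{eqint} remove the first $n-1$ letters. They also give $\ip{u_i'}{Wu_j}=0$ for $i\neq j$, because $u_i'$ and $u_j$ lie in the ranges of $S_i'$ and $S_j$.

Step functions are dense, so \eqref{eqmatrix} shows that $\|W\|=\max_j|a_j|$. Multiply $W$ by a scalar so that $\|W\|=1=a_i$ for some $i$. Equality in the Schwarz inequality gives $Wu_i=u_i'$. Taking the inner product with $u_{ij}'$, and using \eqref{equ} and \eqref{eqmatrix}, we get
\[
a_j\sqrt{T_{ij}}=\sqrt{T'_{ij}}\qquad(j\in\bz_N).
\]
As $|a_j|\leq1$, we have $T'_{ij}\leq T_{ij}$ for all $j$. Both rows sum to $1$, so they coincide, and $a_j=1$ for every $j$. The argument therefore applies to every row, and $T=T'$.

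Thus the representations are disjoint when $T\neq T'$, and then $\mu\perp\mu'$ by Theorem \ref{thsing}. When $\mu=\mu'$, \eqref{eqmatrix} shows that the rescaled $W$ is the identity, which proves irreducibility.
\end{proof}

\begin{remark}
The numbers $a_j$ are the diagonal entries of the matrix $X$ in the proof of \cite[Theorem 3.9]{DJ14a}, and the idea of looking at the largest one comes from there. That they determine $W$ and its norm is an instance of \cite[Theorem 5.1]{BJKW00}. Here it is visible from \eqref{eqmatrix}, so that theorem is not needed. Reading the maximum as an attained norm then replaces the fixed-point equation for $X$ by a comparison of two rows.
\end{remark}

\begin{remark}
By Theorem \ref{thclass}(ii), the ergodicity of the shift for a Markov measure is a consequence of the proof. If $T=T'$, then $u_I\mapsto u_I'$ is a unitary intertwiner by \eqref{equ}. So $T$ is a complete invariant.
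\end{remark}

\begin{example}
Dilation theory can also be removed from \cite[Example 3.11]{DJ14a} and its converse. Let $z_i$ be nonzero complex numbers with $\sum_i|z_i|^2=1$, and put $z_I=z_{i_1}\cdots z_{i_n}$. Kakutani's product measure $\mu(\C(I))=|z_I|^2$ and the weights $f_i=\chi_i/z_i$ form a monic system. Since $1=\sum_iz_if_i$, the constant function is an eigenvector of each $S_i^*$, with eigenvalue $z_i$.

Conversely, suppose that $\varphi$ is a unit cyclic vector for a representation of $\ON$, with $S_i^*\varphi=z_i\varphi$ for all $i$. Each $S_IS_J^*\varphi$ is a multiple of $S_IS_I^*\varphi=z_IS_I\varphi$, so the representation is monic. The proof of Theorem \ref{thmonic} returns the measure $\mu$ above and the weights $S_i1=z_i^{-1}S_iS_i^*1=\chi_i/z_i$.
\end{example}

\section{The universal representation}

The identity \eqref{eqtrans} also accounts for the universal representation of \cite[Section 4]{DJ14a}, whose isometries appear earlier in \cite{Jor04}.

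\begin{definition}
Nelson's Hilbert space $\Hs(\K)$ \cite{Nel69} consists of the symbols $f\sqrt{d\mu}$, with $\mu$ a measure and $f\in L^2(\mu)$. One identifies $f\sqrt{d\mu}$ with $f\sqrt{d\mu/d\rho}\,\sqrt{d\rho}$ whenever $\mu\ll\rho$, and adds symbols over a common $\rho$. The inner product is
\[
\ip{g\sqrt{d\nu}}{f\sqrt{d\mu}}=\int\bar gf\sqrt{d\mu\,d\nu}.
\]
\end{definition}

\begin{proposition}
The formula $S_i^u(f\sqrt{d\mu})=(f\circ\sigma)\sqrt{d(\mu\circ\sigma_i^{-1})}$ defines a representation of $\ON$ on $\Hs(\K)$. For every nonnegative monic system $(\mu,(f_i))$, the map $Vf=f\sqrt{d\mu}$ is an isometric intertwiner into this representation.
\end{proposition}

\begin{proof}
By \eqref{eqtrans} the formula preserves inner products, so it gives a well-defined linear isometry. The ranges are orthogonal, because the cylinders $\C(i)$ are disjoint. They span $\Hs(\K)$, because
\[
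f\sqrt{d\mu}=\sum_iS_i^u\big((f\circ\sigma_i)\sqrt{d\nu_i}\big),\qquad\nu_i(A)=\mu(\sigma_i(A)).
\]
Finally, $V$ is isometric, and $VS_if=(f\circ\sigma)\sqrt{f_i^2\,d\mu}=S_i^uVf$.
\end{proof}

In this notation, the intertwiner used in the proof of Theorem \ref{thsing} is $V'^*V$.

\end{document}
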